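\documentclass[twoside]{article}
\usepackage[T1]{fontenc}
\usepackage{parskip}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage{latexsym}
\usepackage{theorem}

\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
{\theorembodyfont{\rmfamily}
\newtheorem{Remark}{Remark}
\newtheorem{Example}{Example}
\newtheorem{Definition}{Definition}}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\EE}{\mathbf{E}}

\begin{document}

\title{Directly observed Markov systems with an unstable filter.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
We study the conjectures of Rebeschini and van Handel that a lattice
system keeps its ergodic properties when it is conditioned on a noisy
observation of every site.

For every error probability $p\neq 0,1/2,1$, we construct an ergodic
Markov chain on $\{0,1\}^{\Z}$, with site-dependent rules of bounded
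range, whose filter is not stable. This disproves their conjecture on
filters once either the range or the number of bits per site may exceed
one. The instability is detected by comparing two conditional
entropies. We also disprove their conjecture on random fields as stated, by a
nearest neighbour Ising model on $\Z^2$.
\end{abstract}

\section{Introduction}

A {\it Markov system} is a random iteration of maps $w_e$ in which the
probability $p_e$ of each map depends on the current state. In \cite{Wer},
Werner studied such systems through their {\it coding map} $F$, the limit
of the iterations started in the remote past. Martingale convergence
identifies $p_e\circ F$ with the conditional probability of the next
symbol, and the entropy becomes the mean of
$-\sum_e p_e\circ F\log p_e\circ F$. As in the work of Ledrappier
\cite{Le}, equality in an entropy inequality then decides whether two
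families of conditional probabilities coincide.

The systems in \cite{Wer} contract on average, and this is used to show
that $F$ does not depend on where the iterations start. A classical
iteration with place-dependent probabilities which need not contract is
the {\it nonlinear filter} \cite{Bl}, whose state is the conditional
distribution of a hidden Markov chain. For it, the dependence of the
coding map on the start is the problem of filter stability. We shall use
two conditional entropies, similar in form to the entropy above, to treat
this problem on a lattice.

By a {\it lattice system of range $R$} we mean a Markov chain $(X_k)$ on
$\{0,1\}^{\Z}$ with a transition kernel
\[P(x,dy)=\prod_{v\in\Z}P^v(x,dy^v),\]
where $P^v(x,\cdot)$ depends only on the $x^u$ with $|u-v|\leq R$. The
rule $P^v$ may depend on the site, but not on the time. We call the system
{\it ergodic} iff $P^k(x,\cdot)$ converges weakly to the same measure
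$\lambda$ for all $x$. Then $\lambda$ is the only invariant probability
measure. Approximation by cylinder sets shows that the stationary chain is
{\it stable}, i.e. $\EE|\PP(X_k\in A|X_0)-\lambda(A)|\to0$ for every Borel
set $A$.

The system is {\it directly observed} with {\it error probability} $p$ iff
\begin{equation}\label{obs}
 Y_k^v=X_k^v+\xi_k^v \pmod 2,
\end{equation}
where the $\xi_k^v$ are independent of each other and of $X$, and equal
$1$ with probability $p$. The {\it filter is stable} iff, for the
stationary chain and every Borel set $A$,
\begin{equation}\label{fs}
 \EE\left|\PP(X_k\in A|X_0,Y_1,...,Y_k)-\PP(X_k\in A|Y_1,...,Y_k)\right|\to0.
\end{equation}

For general hidden Markov models, the following is known.

\begin{theo}\label{vH}
Suppose a stationary Markov chain with marginal $\lambda$ satisfies
$\EE\sup_A|\PP(X_k\in A|X_0)-\lambda(A)|\to0$, and the law of $Y_k$ given
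$X_k$ has a strictly positive density with respect to a fixed measure.
Then the filter is stable.
\end{theo}
This was proved by van Handel \cite{vH2}; see \cite{TvH} for extensions,
and \cite{vH3} for an example in which stability of the chain is not
enough. In finite dimension, direct observations with additive noise
stabilize the filter under mild conditions even without ergodicity
\cite{vH1}. None of the positive results covers (\ref{obs}), since a whole
row of observations has no density.

\begin{Example}[Blackwell \cite{Bl}]
Let $X_k$ be independent fair bits and $Y_k=X_k+X_{k-1}$. Then $X_k$ is a
function of $X_0,Y_1,...,Y_k$, but is independent of $Y_1,...,Y_k$. The
reason is that the observations do not change when all $X_k$ are flipped.
\end{Example}

Rebeschini and van Handel \cite{RvH} showed that on a lattice this effect
survives a small noise. The observations (\ref{obs}) have no such
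symmetry, and they conjectured that with these observations a stable
system always has a stable filter \cite[Section 4]{RvH}. For translation
invariant models, they proved this for a modified filter, and in full in
continuous time.

They made a parallel conjecture for random fields \cite[Section 5]{RvH}. A
random field $X$ on $\Z^2$ is {\it mixing} iff its tail $\sigma$-algebra
is trivial. It is {\it conditionally mixing} given $Y$ iff, for every
cylinder set $A$,
\[\EE\left|\PP(X\in A|Y,X_{\Z^2\setminus\Lambda})-\PP(X\in A|Y)\right|\to0
\quad\mbox{as }\Lambda\uparrow\Z^2.\]
The conjecture says that a mixing binary Markov field on $\Z^2$ is
conditionally mixing if it is directly observed. They obtained conditional
mixing under monotonicity assumptions. In a related setting, El Alaoui and
Montanari \cite{EM} showed that distant information is irrelevant on
amenable graphs, on average over the sites and for almost every amount of
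side information.

Does direct observation, then, preserve ergodicity? We show that it does
not, for filters on $\Z$ in Theorem \ref{main} and for fields on $\Z^2$ in
Theorem \ref{field}. Theorem \ref{field} contradicts the second conjecture
as stated. The first conjecture is formulated for binary spins and range
one. Our example has binary spins and a larger range, or, after grouping
sites, range one and several directly observed bits per site. We do not
achieve both normalizations at once.

The system of Theorem \ref{main} carries a stream of bits from $+\infty$
to the origin. On the way, random masks of ever larger extent are added to
it. They make every finite piece of the stream uniform, which gives
ergodicity, and they are renewed often enough to hide the stream from the
observer. But they span a space of small dimension per bit, so they add
little entropy for someone who knows $X_0$. The difficulty is to run
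infinitely many scales of masks with a bounded memory per site.

Several ingredients come from other fields. Hiding a bit as a sum of
refreshed shares is taken from Ishai, Sahai and Wagner \cite{ISW}, masking
by a code of low rate from Ozarow and Wyner \cite{OW}, and the replacement
of noise by random leaks from \cite{DDF}. The induction over scales is in
the manner of G\'acs \cite{Ga}. That a hierarchy of codes can keep a
positive rate on a line was suggested by the quantum memory of Gidney and
Bergamaschi \cite{GB}. Logical constraints were encoded in planar Ising
models by Barahona \cite{Ba}. Our proofs do not rely on the results of
these papers.

\section{Main part}

Bits are added modulo $2$. Logarithms and the entropy $H$ are taken to
base $2$. Stationary processes are defined for all times $k\in\Z$.

\begin{Definition}
The {\it coding maps} of a stationary, directly observed lattice system
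are the weak limits
\[F^-:=\lim_{k\to\infty}\PP(X_0\in\cdot\,|Y_{-k+1},...,Y_0),\quad
  F^+:=\lim_{k\to\infty}\PP(X_0\in\cdot\,|X_{-k},Y_{-k+1},...,Y_0).\]
Let $\zeta$ be a $\{0,1\}$-valued function of finitely many spins. Put
$\zeta_k:=\zeta(X_k)$, $p_e(\pi):=\pi(\zeta=e)$ and
\[h^\pm:=-\sum_{e=0,1}\EE\left(p_e\circ F^\pm\log p_e\circ F^\pm\right).\]
\end{Definition}

\begin{lemma}\label{cod}
(i) The limits $F^\pm$ exist a.s., and
\[H(\zeta_k|Y_1,...,Y_k)\downarrow h^-,\qquad
  H(\zeta_k|X_0,Y_1,...,Y_k)\uparrow h^+.\]
(ii) $h^+\leq h^-$, with equality iff (\ref{fs}) holds for
$A=\{\zeta=1\}$.
\end{lemma}

{\it Proof.} By the Markov property, the conditioning in $F^+$ can be
replaced by $\sigma(X_t,\,t\leq-k;\ Y_t,\,t\leq0)$, which decreases with
$k$. So (i) follows from stationarity and the martingale theorems.
Moreover, $p_e\circ F^-=\EE(p_e\circ F^+|Y_t,\,t\leq0)$. By Jensen's
inequality, $h^+\leq h^-$, with equality iff $p_1\circ F^+=p_1\circ F^-$
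a.s. The left side of (\ref{fs}) tends to
$\EE|p_1\circ F^+-p_1\circ F^-|$.\hfill$\Box$

We are going to construct a system with $h^+<h^-$. We begin with its
space-time diagram.

Let $J$ be a large absolute constant; the numerical inequalities below
hold once $J$ is large enough. For each {\it level} $j\geq J$, put
\[D_j:=2^{j^2},\qquad \ell_j:=2^{(j-1)^2},\qquad s_j:=j^2\ell_j.\]
A {\it point} $(v,n)$ has a {\it column} $v\in\{0,1,...\}$ and a {\it row}
$n\in z+\Z$, where $z$ is a $2$-adic integer. The only role of $z$ is to
fix the residues of the rows modulo powers of $2$, and all estimates are
uniform in it. With $\phi(v):=\lfloor\sqrt2\,v\rfloor$, {\it line} $i$
consists of the points with $n+\phi(v)=i$. It has one point in each
column. Set
\[W_j:=\{l\ell_j+\phi(l\ell_j):\ 1\leq l\leq j^2\},\]
\[O_j:=\{ts_j+u \bmod D_j:\ 0\leq t\leq D_j/s_j,\ 0\leq u<3\ell_j\}.\]
Consecutive elements of $W_j$ are between $2\ell_j$ and $3\ell_j$ apart,
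and $|O_j|\leq6D_j/j^2$. A {\it word} of level $j$ is a set of lines
$o+W_j$ with $o\bmod D_j\in O_j$.

\begin{Definition}
An {\it island} of level $j$ is a square $[a,a+s_j]\times[b,b+s_j]$ with
$a\equiv D_j/8$ and $b\equiv3D_j/8\pmod{D_j}$. It is a {\it device} iff
\begin{equation}\label{dev}
 a\geq2D_j,\qquad \sqrt2\,a-\phi(a)<\frac1{4s_j},\qquad
 \left(3D_j/8+\phi(a)\right)\bmod D_j\in O_j.
\end{equation}
A device has the {\it root} $(a,b)$ and the $j^2$ {\it rooms}
\[(a',a'+\ell_j]\times(b',b'+\ell_j],\qquad
  (a',b')=(a+l\ell_j,b+l\ell_j),\quad 0\leq l<j^2\]
(see Fig. 1). The points of $\{a',a'+\ell_j\}\times\{b',b'+\ell_j\}$ are
the {\it corners} of the room, of the types SW, SE, NW and NE. Its {\it
entrance} is $(a'+1,b'+1)$, and its {\it door} is its NE corner. An edge
between neighbouring points is {\it closed} iff some room contains exactly
one of its ends, and {\it open} otherwise.
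\end{Definition}

\begin{center}
\unitlength 1mm
\begin{picture}(90,72)\thicklines
\put(20,12){\framebox(16,16){}} \put(36,28){\framebox(16,16){}}
\put(52,44){\framebox(16,16){}}
\put(20,12){\circle{2}} \put(36,28){\circle*{2}}
\put(52,44){\circle*{2}} \put(68,60){\circle*{2}}
\thinlines
\multiput(25,18)(16,16){3}{\framebox(2,2){}}
\multiput(27,20)(16,16){3}{\framebox(2,2){}}
\multiput(42,20)(16,16){3}{\vector(-3,4){12}}
\put(10,11){root} \put(59,33){line}
\put(0,2){Fig. 1. A device, with smaller devices in its rooms}
\end{picture}
\end{center}

Let $j'<j$. Both coordinates of a corner of level $j$ are divisible by
$D_{j'}$. The islands of level $j'$ stay at a distance of at least
$D_{j'}/8$ from all rows and columns divisible by $D_{j'}$, and from each
other. So each of them lies either well inside a given room of level $j$
or outside it. It also follows that a row or a column contains corners of
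at most one level, and that the doors are exactly the points whose east
and north edges are both closed.

\begin{lemma}\label{words}
(i) Every line belongs to a word of each level.\\
(ii) The doors of a device of level $j$ lie on the lines of a word of
level $j$, one on each.\\
(iii) For every word of level $j$, any $D_j^4$ consecutive columns contain
a device with this word.
\end{lemma}

{\it Proof.} The set $W_j+[0,3\ell_j)$ contains an interval of length
$s_j$. This gives (i).

The distance of $\sqrt2\,t$ from $\Z$ exceeds $1/(4t)$ for all integers
$t\geq1$. Hence (\ref{dev}) implies
$\phi(a+l\ell_j)=\phi(a)+\phi(l\ell_j)$ for $l\leq j^2$. So the doors lie
on the lines $b+\phi(a)+W_j$, which is (ii).

To obtain the word $o+W_j$, we need $a=D_j/8+tD_j$ with $t\geq2$ and
\[\sqrt2\,a\in o-3D_j/8+[0,1/(4s_j))\pmod{D_j};\]
we then take $b=o-\phi(a)$. The condition says that $\sqrt2\,t$ lies,
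modulo $1$, in a given interval of length $1/(4s_jD_j)\geq D_j^{-2}$.
Since $\sqrt2$ has bounded partial quotients, this happens among any
$CD_j^2$ consecutive values of $t$, with an absolute constant $C$. This
proves (iii).\hfill$\Box$

Each point carries two {\it fresh bits} $\omega,\omega'$, three {\it flow
bits} $\alpha,\beta,\gamma$, which it sends to the east, north and
north-east respectively, and a {\it data bit} $x$. Its {\it input} is
\[\iota(v,n):=\alpha(v-1,n)+\beta(v,n-1)+\gamma(v-1,n-1),\]
where the bits in column $-1$ are zero. The rules are as follows.

(R1) If the east and north edges of the point are both open, then
$\beta=\omega$ and $\alpha=\iota+\omega$. If only one is open, it carries
$\iota$. A closed edge carries $0$.

(R2) At a root, $\gamma=\omega'$. At a door which is also a SW corner,
$\gamma=\iota$. Elsewhere, $\gamma=0$.

(R3) $x(v,n)=x\big(v+1,\,n-\phi(v+1)+\phi(v)\big)$, except that at a door
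$\iota(v,n)$ is added to the right side.

So the data move along the lines towards column $0$, and they never
influence the flow. We call the bit $\omega'$ at the root of a device its
{\it mask}. A {\it thread} of a device consists of its root and, in each
of its rooms, a self-avoiding nearest neighbour path from the entrance to
the door which avoids all islands of lower levels. One can always take the
paths along the sides of the rooms.

\begin{lemma}\label{mask}
(i) The input at each door of a device equals its mask.\\
(ii) For every thread, there is a set of fresh bits on it whose flipping
changes the mask, and changes no flow bit outside the thread.
\end{lemma}

{\it Proof.} Except at doors, $\alpha+\beta=\iota$. Sum this over the
points of a room, other than its door, which lie in no smaller room. The
edges between these points cancel, and the closed edges carry $0$. So the
input at the door equals the bit $\gamma$ received by the entrance. Now
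(i) follows from (R2).

For (ii), change the mask, the bits $\gamma$ at the root and at all doors
but the last, and the bits on all edges of the paths. At a door, exactly
one incoming bit changes. At any other point of a path, exactly two of the
three incoming bits and the outgoing bits $\alpha,\beta$ change. Hence
(R1) and (R2) remain true if we also flip $\omega$ wherever $\beta$ has
changed and both edges are open.\hfill$\Box$

Next we show that a bounded number of bits per point suffices to locate
the rooms of all levels.

\begin{lemma}\label{control}
There are a vector $g(v,n)$ of a fixed number of {\it control bits} and
rules, depending only on $v$, which compute $g(v,n)$ from $g(v-1,n)$,
$g(v-1,n-1)$ and $g(v,n-1)$, with the following property. For every $V$
there is a $T$ such that, for arbitrary values in an initial row and a
numbering of the rows determined by these values, the following hold in
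the columns $v\leq V$ after $T$ rows.\\
(i) $g(v,n)$ is a fixed function of $v$ and $n\bmod2^T$.\\
(ii) From $v$, $g(v,n)$, $g(v-1,n)$ and $g(v,n-1)$ one can read the corner
types of $(v,n)$, and whether its east and north edges are closed.
\end{lemma}

{\it Proof.} Let $A_j^\tau$ be the set of columns which contain a corner
of level $j$ and type $\tau$. Since (\ref{dev}) does not involve $b$,
these corners are exactly the points with $v\in A_j^\tau$ and
$n-v\equiv c_j^\tau\pmod{D_j}$, for a certain
$c_j^\tau\in D_j/4+\{0,\pm\ell_j\}$. Their rows belong, modulo $D_j$, to
$B_j:=\{3D_j/8+l\ell_j:0\leq l\leq j^2\}$. We claim that
\begin{equation}\label{addr}
 v\in A_{j_1}^\tau,\quad n\bmod D_{j_2}\in B_{j_2},\quad
 n-v\equiv c_{j_3}^\tau\ (\mbox{mod }D_{j_3})
 \quad\Longrightarrow\quad j_1=j_2=j_3.
\end{equation}
Indeed, let $j$ be the least of the three levels. Modulo $D_j$, each of
$v$, $n$ and $n-v$ vanishes if its level exceeds $j$, and otherwise is
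within $s_j$ of $D_j/8$, $3D_j/8$ and $2D_j/8$ respectively. As
$3s_j<D_j/8$, the identity $v+(n-v)=n$ is possible only if all three
levels equal $j$.

Place the digits of a binary counter in some of the columns, the least
significant first. Do this so that, for each $j\geq J$, exactly $j^2$
digits lie to the left of $D_j$ and none lies in $[D_j,2D_j)$. In every
row, a carry bit $g_1$ enters from the left with the value $1$ and adds
one to the counter. We number each row by the $2$-adic value of the
counter in it. Then, for $v\in[D_j,2D_j)$, we have $g_1(v,n)=1$ iff
$n\equiv0\pmod{D_j}$. All other control bits enter from the left with the
value $0$.

Put $g_2(v,n):=g_1(v,n)$ if $v$ is one of the $D_j$, and
$g_2(v,n):=g_2(v-1,n-1)$ otherwise. For $v\in[D_j,2D_j)$, we get
$g_2(v,n)=1$ iff $n\equiv v\pmod{D_j}$.

Let $g_3(v,n):=g_3(v-1,n)$, except that in the columns $D_j+B_j$ we take
the maximum of this and $g_2(v,n)$. Let
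$g_4^\tau(v,n):=g_4^\tau(v-1,n-1)$, except that in the columns
$2D_j-c_j^\tau$ we take the maximum of this and $g_1(v,n)$. Thus $g_3=1$
implies the second condition in (\ref{addr}) for some level, and
$g_4^\tau=1$ implies the third. Conversely, these conditions for a level
$j$ with $2D_j\leq v$ imply $g_3=1$ and $g_4^\tau=1$. By (\ref{addr}), the
point $(v,n)$ is a corner of type $\tau$ iff $v\in\bigcup_jA_j^\tau$ and
$g_3=g_4^\tau=1$.

Finally, let $g_5$ be $1$ at the corners of type SW or SE, $0$ at the
other corners and in the columns without corners, and $g_5(v,n-1)$
elsewhere. The east edge of $(v,n)$ is closed iff $g_5(v,n-1)=1$. Let
$g_6$ be $1$ at the corners of type SW or NW, $0$ at the other corners,
and $g_6(v-1,n)$ elsewhere. The north edge is closed iff $g_6(v-1,n)=1$.
In the columns $v\leq V$, all initial values except those of the counter
are overwritten within a bounded number of rows.\hfill$\Box$

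The counter is periodic. To obtain an ergodic chain, we compute the rows
at random times.

\begin{Definition}\label{Z}
The chain $Z_k=(Z_k^v)_{v\in\Z}$ has a {\it cell} of $r$ bits at each $v$,
where $r$ is an absolute constant. A cell $v\geq0$ holds the control, flow
and data bits of column $v$ in two successive rows, a {\it tick} bit, and
two fair bits which are drawn anew at every step.

Cell $0$ also holds a {\it clock} $\kappa_k\in\{0,1,2\}$, which decreases
by one at each step and jumps from $0$ to $1$ or $2$ with equal
probabilities. We code its values by $00,10,11$ and read $01$ as $00$. In
the cells $v>0$, these two bits are set to zero. Cell $0$ has a tick at
time $k$ iff $\kappa_{k-1}=0$, and a cell $v\geq1$ has one iff cell $v-1$
had one at time $k-1$.

In a step in which a cell gets a tick, it computes its next row by Lemma
\ref{control} and (R1)--(R3), using as $\omega,\omega'$ the fair bits
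drawn in the previous step. In the other steps it keeps its two rows.
Every cell $v<0$ copies its right neighbour at each step.
\end{Definition}

Let $t_n$ be the time at which cell $0$ computes row $n$. Then the point
$(v,n)$ is computed at time $t_n+v$. Since $t_n-t_{n-1}\in\{2,3\}$, just
before this time cell $v-1$ holds the rows $n,n-1$, and the cells $v$ and
$v+1$ hold the rows $n-1,n-2$. These are all the rows that the rules
require. So each cell depends only on itself and its two neighbours, and
the bits of $Z_k$ are conditionally independent given $Z_{k-1}$.

By {\it the control} we mean the clock, the ticks and the control bits at
all times. It is not influenced by the other bits. Let $\zeta_k$ be the
latest data bit in cell $0$ at time $k$.

\begin{prop}\label{erg}
(i) The chain $Z$ is ergodic.\\
(ii) Under the stationary law and given the control, the bits
$\omega(v,n)$, $\omega'(v,n)$ and $x(0,i)$ are independent and fair, and
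every flow or data bit is a finite sum of them.
\end{prop}

{\it Proof.} Start from any state and fix $V$. The description above is
valid from the second tick issued by the clock onwards, and Lemma
\ref{control} applies.

By (R1), $\beta$ is $\omega$ or $0$ unless the east edge is closed. In a
given column, this edge is closed in a bounded number of consecutive rows.
By induction on $v$, each flow bit in the columns $v\leq V$ is eventually
a sum of fresh bits from these columns and from boundedly many preceding
rows. Hence there are $T$ and $T'$ such that, for large $k$, the cells
$-V,...,V$ at time $k$ are a fixed function of

(a) the last $T'$ values of the clock, and the number of the current row
of cell $0$ modulo $2^T$;\\
(b) the fair bits drawn in the cells $0,...,V$ in the last $T'$ steps;\\
(c) the data bits in column $V+1$ on $T'$ consecutive lines, in a fixed
position relative to the current row.

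The clock and the row number modulo $2^T$ form a finite irreducible Markov
chain. It is aperiodic, since it has cycles of the lengths $2^{T+1}$ and
$2^{T+1}+1$. So the law of (a) converges to a limit which does not depend
on the initial state. The bits (b) are independent of the control.

Now fix the control, and choose a level $j$ with $\ell_j>T'+V$. By Lemma
\ref{words}, each line in (c) passes through a door of a device of level
$j$ in the columns $[2D_j,D_j^4)$, and the word of this device contains no
other line in (c). For large $k$, Lemma \ref{control} is in force in these
columns at the relevant rows. Flip fresh bits along a thread of the
device. This preserves the probability. By Lemma \ref{mask}, it changes
the bit in (c) on the chosen line, and nothing else in (b) and (c). So the
bits (c) are independent and fair given (b) and the control. This proves
(i).

The same flips show that, in the stationary chain, finitely many $x(0,i)$
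are independent and fair given the control and the fresh bits in finitely
many columns. Finally, by (R3), the data bit of line $i$ in column $v$ is
\begin{equation}\label{line}
 x(0,i)+\mbox{the sum of the masks at the doors on line $i$ in the
 columns }v'<v.
\end{equation}
This proves (ii).\hfill$\Box$

From now on $Z$ is stationary. The next proposition will bound $h^+$.

\begin{prop}\label{low}
For all $K\geq1$,
\[\sum_{k=1}^KH(\zeta_k|Z_0,Z_1^0,...,Z_{k-1}^0)\leq K/20.\]
\end{prop}

{\it Proof.} Let $\kappa=(\kappa_k)_{k\geq0}$. The bits
$\zeta_1,...,\zeta_k$ are functions of $Z_0$, $\kappa_0,...,\kappa_{k-1}$
and fresh bits which are independent of the clock. Therefore the $k$-th
term is at most $H(\zeta_k|Z_0,\kappa,\zeta_1,...,\zeta_{k-1})$, and the
sum is at most $H(\zeta_1,...,\zeta_K|Z_0,\kappa)$.

Fix $Z_0$ and $\kappa$. They determine the numbering of the rows and the
time at which each point is computed. At most $K$ consecutive lines reach
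cell $0$ at the times $1,...,K$. Following (R3) backwards, the value of
each is a bit of $Z_0$ plus the masks at those of its doors which are
computed after time $0$. These doors lie in the columns $v\leq K$, so only
levels with $2D_j\leq K$ occur.

A device all of whose doors are computed after time $0$ adds a multiple of
the indicator of its word. The number of words of level $j$ which meet our
lines is at most $(2K/D_j+1)|O_j|\leq18K/j^2$.

A device with doors computed on both sides of time $0$ adds a multiple of
one further fixed vector. The doors of a device are computed within $4s_j$
steps, and devices with the same $a$ follow each other at intervals of at
least $2D_j$ steps. So there is at most one such device for each $a$, and
at most $K/D_j$ of level $j$.

Thus $(\zeta_1,...,\zeta_K)$ lies in an affine space over $\mathbb{F}_2$
of dimension at most $K\sum_{j\geq J}(18/j^2+1/D_j)\leq K/20$.
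\hfill$\Box$

We turn to $h^-$. Fix the control, and suppose that each point is {\it
leaky} with probability at most
\[\delta:=2^{-10(J-1)^4},\]
independently of the other points and of all bits. Call a device {\it
hidden} iff it has a thread without leaky points. We shall use Harris'
inequality: decreasing events are positively correlated under a product
measure (see \cite[Section 2.2]{Gr}).

\begin{lemma}\label{hid}
A device of level $j$ is hidden with probability at least $2^{-j^2-1}$.
\end{lemma}

{\it Proof.} Consider one room. Call a point blocked iff it is leaky or
lies on the boundary of an island of lower level. Suppose no nearest
neighbour path of unblocked points joins the entrance to the door. By
planar duality, there is a self-avoiding path of blocked points, with
diagonal steps allowed, from the west or north side of the room to its
south or east side.

A path between these sides with $m$ points has at most $2m$ possible
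starting points, so there are at most $2m8^m$ such paths. The islands of
level $j'$ are at least $D_{j'}/9$ away from the sides and from each
other. Hence the path meets at most $9m/D_{j'}$ of them, and at most
$36m\sum_{j'\geq J}s_{j'}/D_{j'}\leq m/2$ of its points lie on their
boundaries. So the room fails with probability at most
$\sum_{m\geq1}2m8^m\delta^{m/2}\leq1/2$. The $j^2$ rooms and the root are
disjoint, and the claim follows.\hfill$\Box$

\begin{prop}\label{sec}
Let $i_0$ be a line. With probability at least $9/10$, the set of leaky
points is such that $x(0,i_0)$ is independent of the family consisting of
all bits at leaky points and all other bits in column $0$.
\end{prop}

{\it Proof.} By Proposition \ref{erg} (ii), all bits in question are
linear forms in independent fair bits. So, if the independence fails, then
$x(0,i_0)$ is identically equal to a finite sum of members of the family.
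Let $S$ be the set of leaky points whose data bits occur in this sum. Let
$f_i(v)$ be the parity of the number of points of $S$ on line $i$ in the
columns $v'\geq v$. Then:

(F1) $f_i(v)=f_i(v+1)$ unless the point of line $i$ in column $v$ is
leaky, and $f_i(v)=0$ for large $v$;\\
(F2) the values of $f$ at the doors of a hidden device add up to $0$;\\
(F3) $f_{i_0}(0)=1$.

Here (F1) is clear. For (F2), flip fresh bits along a thread without leaky
points, keeping all $x(0,i)$ fixed, and use Lemma \ref{mask} and
(\ref{line}). For (F3), flip $x(0,i_0)$ alone. We show that, with
probability at least $9/10$, no function $f$ has these three properties.

Put $L_{J-1}:=1$ and $L_j:=2^{j^4}$ for $j\geq J$. A {\it $j$-interval} is
a set of columns $I=[tL_j,(t+1)L_j)$, and $I'$ denotes the next one. For
each line $i$ and level $j$, fix a word $W(i,j)$ which contains $i$. We
define the following notions by induction.

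For a $(J-1)$-interval $I=\{v\}$, the pair $(i,I)$ is {\it broken} iff the
point of line $i$ in column $v$ is leaky. We put $f(i,I):=f_i(v)$, and we
call all points {\it $(J-1)$-clean}. Now let $I$ be a $j$-interval,
$j\geq J$.
\begin{itemize}
\item Line $i$ is {\it rough} in $I$ iff $(i,I_0)$ is broken for some
$(j-1)$-interval $I_0\subset I$. The same term is used for $I\cup I'$.
\item An {\it anchor} of $(i,I)$ is a hidden device with the word
$W(i,j)$ which lies in the columns of $I$ and has only $(j-1)$-clean
doors.
\item $(i,I)$ is {\it broken} iff $(i,I)$ or $(i,I')$ has no anchor, or
both $i$ and some other line of $W(i,j)$ are rough in $I\cup I'$.
\item A point of line $i$ with its column in $I$ is {\it $j$-clean} iff it
is $(j-1)$-clean, $i$ is not rough in $I$, and $(i,I)$ is not broken.
\end{itemize}
These notions depend only on the leaky points. Let $f(i,I)$ be the value
of $f$ at the door on line $i$ of the leftmost anchor of $(i,I)$, or $0$
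if there is no anchor. We claim that, for all $j$-intervals $I$,

(A) $f(i,I)=f(i,I')$ if $(i,I)$ is not broken;\\
(B) $f_i(v)=f(i,I)$ if $v\in I$ and the corresponding point is $j$-clean.

For $j=J-1$ this follows from (F1). Assume it for $j-1$. If a line is not
rough in $I$, then $f$ is constant on its $(j-1)$-clean points in $I$, and
the same holds for $I\cup I'$. This gives (B), and it gives (A) when $i$
is not rough in $I\cup I'$. In the remaining case of (A), no other line of
$W(i,j)$ is rough in $I\cup I'$. So $f$ takes equal values at the doors of
the two anchors on all lines but $i$. By (F2), it does so on line $i$ as
well. This proves the claim.

By induction, being clean or an anchor is a decreasing event, and being
rough or broken is an increasing one. Also by induction, whether $(i,I)$
is broken, and whether a point of line $i$ in $I$ is $j$-clean, depend
only on the points on the lines within $4s_j$ of $i$ and in the columns
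$[\min I,\min I+3L_j)$. Here we use that the lines which meet a device of
level $j$ are within $3s_j$ of each other. For $j=J-1$, only line $i$ is
involved. The lines of a word of level $j$ are at least $2\ell_j$ apart,
and $2\ell_j>8s_{j-1}$ for $j>J$. Hence they are rough independently of
each other.

We prove that a pair with a $j$-interval is broken with probability at
most $\epsilon_j:=2^{-10j^4}$. For $j=J-1$ this is the choice of $\delta$.
Assume it below $j$. Then a point fails to be $(j-1)$-clean with
probability at most
\begin{equation}\label{clean}
 \sum_{l\geq J}(L_l\epsilon_{l-1}+\epsilon_l)\leq\frac1{10}.
\end{equation}
By Lemma \ref{hid} and Harris' inequality, a given device in $I$ with the
word $W(i,j)$ is an anchor with probability at least $8^{-j^2}$. This
event depends only on the columns within $3L_{j-1}$ of the device. By
Lemma \ref{words} (iii), $I$ contains at least
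$\lfloor L_j/(D_j^4+6L_{j-1})\rfloor\geq2^{j^3}$ such devices for which
these events are independent. Therefore $(i,I)$ is broken with probability
at most
\[2\exp\left(-2^{j^3-3j^2}\right)+j^2(2L_j\epsilon_{j-1})^2\leq\epsilon_j,\]
which completes the induction.

By (\ref{clean}), with probability at least $9/10$ the point $(0,i_0)$ is
$j$-clean for all $j$. Then (B), (A) and (F1) give, for large $j$,
\[f_{i_0}(0)=f\big(i_0,[0,L_j)\big)=f\big(i_0,[L_j,2L_j)\big)=0,\]
which contradicts (F3).\hfill$\Box$

\begin{theo}\label{main}
Let $0<p<1$, $p\neq1/2$. There are an integer $M$ and a lattice system on
$\{0,1\}^{\Z}$ of range $2M$ such that the following hold.\\
(i) The system is ergodic. In particular, it has a unique invariant
probability measure and is stable.\\
(ii) If it is directly observed with error probability $p$, then
$h^+\leq1/10$ and $h^-\geq9/25$ for some function $\zeta$ of finitely many
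spins. In particular, its filter is not stable.\\
(iii) Regarded as a chain on $(\{0,1\}^M)^{\Z}$, it has range one.
\end{theo}

{\it Proof.} Let $m$ be large. We represent each bit of each cell of $Z$
by $2m+1$ spins $\rho_1,...,\rho_m,\sigma_0,...,\sigma_m$, and put the
$M:=r(2m+1)$ spins of a cell next to each other.

In the cells $v\geq0$, the value of the bit is $\sigma_0+...+\sigma_m$. In
one step, the $\rho_l$ are drawn anew as fair bits, $\sigma_l$ takes the
old value of $\rho_l$ for $l\geq1$, and $\sigma_0$ becomes the new value
of the bit plus the sum of the old $\rho_l$. In the cells $v<0$, the value
of the bit is $\sigma_0$, and all $2m+1$ spins are set to its new value.

The new spins are conditionally independent, so this defines a lattice
system $X$ which satisfies (iii). The represented bits form the chain $Z$,
and the newly drawn $\rho_l$ are independent of it. Hence (i) follows from
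Proposition \ref{erg}. We take for $\zeta$ the latest data bit of cell
$0$.

{\it The bound for $h^+$.} For $1\leq t<k$, the content $Z^0_{k-t}$ passes
through the cells $-1,...,-t$ by time $k$. So each of its bits is observed
$(2m+1)t$ times. By Hoeffding's inequality, it can be guessed from
$Y_1,...,Y_k$ with an error probability of at most $re^{-(1-2p)^2mt}$. By
Fano's inequality, summed over $t$,
\[H(Z_1^0,...,Z_{k-1}^0|Y_1,...,Y_k)\leq1/20\quad\mbox{for all }k,\]
if $m$ is large. Since $X_0$ determines $Z_0$, we get
\[H(\zeta_k|X_0,Y_1,...,Y_k)\leq H(\zeta_k|Z_0,Z_1^0,...,Z_{k-1}^0)+1/20.\]
Average over $k\leq K$ and let $K\to\infty$. By Proposition \ref{low} and
Lemma \ref{cod}, $h^+\leq1/10$.

{\it The bound for $h^-$.} We may assume $p<1/2$, since otherwise we can
flip all observations. The noise can then be generated as follows. Each
spin at each time is {\it shown} with probability $1-2p$, independently,
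and otherwise its observation is a fair coin.

To a bit of a cell $v\geq0$ at time $t$ there belong the spins $\rho_l$ at
time $t-1$ and $\sigma_l$ at time $t$. Given $Z$, these groups of spins
are independent. Say that the bit is {\it exposed} at time $t$ unless, for
some $l\geq1$, neither $\rho_l$ nor $\sigma_l$ in its group is shown. If
it is not exposed, the law of the shown spins in the group does not depend
on its value. Exposures are independent and have the probability
$(1-4p^2)^m$.

Fix the control. Each fresh, flow or data bit of a point is stored for at
most six steps. Call the point leaky iff one of these stored copies is
exposed. Different points use different copies, so for large $m$ the
points are leaky independently, with probability at most $\delta$.

Let $\mathcal{G}$ be generated by the control, the set of shown spins, all
bits at leaky points, the fair bits in the cells $v\geq0$ of $Z$ which are
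never used, and the $Z_t^0$ with $t<k$. Given $Z$ and the set of shown
spins, the law of $Y_1,...,Y_k$ is $\mathcal{G}$-measurable. Hence
$H(\zeta_k|Y_1,...,Y_k)\geq H(\zeta_k|\mathcal{G})$.

With probability $2/5$, cell $0$ has a tick at time $k$. Then
$\zeta_k=x(0,i_0)$ for a line $i_0$ whose bit has not been in cell $0$
before. By Proposition \ref{sec}, with conditional probability at least
$9/10$, this bit is fair given $\mathcal{G}$. Thus $h^-\geq9/25$. By Lemma
\ref{cod} (ii), the filter is not stable.\hfill$\Box$

Now we consider random fields. Here a single bit has to be hidden rather
than a stream, and one infinite room is enough.

Let $\Gamma$ be the following half of the hexagonal lattice. Its vertices
are the $(a,b)\in\Z\times\{1,2,...\}$. Each is joined to $(a\pm1,b)$, and
it is joined to $(a,b-1)$ iff $a+b$ is odd. For $b=1$ and $a=2t$, the
latter edge has only one end in $\Gamma$; we call it the {\it loose edge}
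$d_t$. Every vertex has three edges. Let $G$ be the compact group of all
assignments $x$ of bits to the edges which have an even sum at each
vertex. For a vertex $w$ with the edges $e_1,e_2,e_3$, define
$x_w\in\{0,1\}$ by the equation in integers
\begin{equation}\label{gadget}
 x_{e_1}+x_{e_2}+x_{e_3}-2x_w=0.
\end{equation}

Join any two of $w,e_1,e_2,e_3$, for each $w$. The resulting graph is
planar: draw a triangle around $w$ through the midpoints of its edges. It
is part of a doubly periodic planar graph. Drawing it on a fine grid, we
obtain disjoint connected sets $B_u\subset\Z\times\{1,2,...\}$, one for
each vertex and each edge $u$ of $\Gamma$, such that joined elements have
adjacent sets. We can arrange that all $B_u$ have at most $N$ sites, with
an absolute constant $N$, and that the sets of the loose edges reach the
bottom row. For $t\neq0$, we then extend $B_{d_t}$ downwards by a vertical
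segment of a finite length $N_t$, to be chosen later.

For $x\in G$, give all sites of $B_u$ the spin $x_u$, and all other sites
of $\Z^2$ the spin $0$. Let $\Omega_0$ be the set of these configurations,
and $\mu$ the image of the Haar measure of $G$.

\begin{lemma}\label{ising}
For every $\epsilon>0$, there is a mixing Gibbs measure $\nu$ of a nearest
neighbour Ising model on $\Z^2$, with finite site-dependent couplings and
fields, such that $\sup_A|\nu(A)-\mu(A)|\leq\epsilon$.
\end{lemma}

{\it Proof.} The finitely supported elements are dense in $G$. Indeed, let
$x\in G$ and $U=[-n,n]\times[1,n]$. Set $x$ to zero on the edges which do
not touch $U$. The vertices with an odd sum then lie outside $U$, and each
can be joined to a loose edge by a path which avoids $U$. Adding these
paths gives a finitely supported element of $G$ which agrees with $x$ at
$U$. A tail event is invariant under this dense subgroup, so it has
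$\mu$-measure $0$ or $1$.

Expand the square of the left side of (\ref{gadget}), using $x_u^2=x_u$.
Replace each product $x_ux_{u'}$ by the product of two adjacent spins from
$B_u$ and $B_{u'}$, and each linear term $x_u$ by a spin from $B_u$. The
result is at least $-12$ on every configuration. Add $13$ times the number
of adjacent pairs of unequal spins inside each of the four sets. We obtain
a non-negative integer function which vanishes iff the four sets have
constant spins satisfying (\ref{gadget}). Let $q_1,q_2,...$ list these
functions, together with the spins at the sites outside all $B_u$. Their
common zero set is $\Omega_0$. Each is a sum of one-site and nearest
neighbour terms, and each site occurs in finitely many of them.

Let $\Phi$ be the group of flips of finitely many spins. Where a flip maps
configurations in $\Omega_0$ into $\Omega_0$, it acts as a fixed
translation of $G$. Hence the measures $\varphi(\mu)$ on
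$\varphi(\Omega_0)$, $\varphi\in\Phi$, agree on the overlaps. They define
a $\Phi$-invariant $\sigma$-finite measure $\tilde\mu$ on
$\bigcup_\varphi\varphi(\Omega_0)$. Every tail event or its complement is
$\tilde\mu$-null.

Let $\Omega_n:=\{q_t=0\mbox{ for all }t>n\}$. A configuration in
$\Omega_n$ can be moved into $\Omega_0$ by changes in a finite set
$\Lambda_n$ which depends only on $n$. To do so, set all spins occurring
in $q_1,...,q_n$ to zero, join each odd vertex to a loose edge by a fixed
path, and recompute the $x_w$. So
$\tilde\mu(\Omega_n)\leq2^{|\Lambda_n|}$. Choose $\theta_n>0$ with
$e^{-\theta_n}2^{|\Lambda_n|}\leq\epsilon2^{-n}$. The measure
$\exp(-\sum_n\theta_nq_n)\,\tilde\mu$ equals $\mu$ on $\Omega_0$. It has
mass at most $\epsilon$ elsewhere, since $q_n\geq1$ on
$\Omega_n\setminus\Omega_{n-1}$. Let $\nu$ be its normalization. It has a
trivial tail. By the invariance of $\tilde\mu$, it is a Gibbs measure for
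the energy $\sum_n\theta_nq_n$.\hfill$\Box$

\begin{theo}\label{field}
There is $p_0<1/2$ with the following property. For every $p\in(p_0,1/2)$,
some nearest neighbour Ising model on $\Z^2$, with finite site-dependent
couplings and fields, has a mixing Gibbs measure which is not
conditionally mixing when it is directly observed with error probability
$p$.
\end{theo}

{\it Proof.} We first work under $\mu$, and generate the noise by showing
each spin with probability $1-2p$, as before. Assign $B_w$ to the vertex
$w$. Assign the set of each edge, other than the $d_t$ with $t\neq0$, to
one of its ends in $\Gamma$. Call a vertex leaky iff a spin assigned to it
is shown. These events are independent, with probability at most
$4N(1-2p)$.

If $p$ is close to $1/2$, the usual contour argument (as in \cite[Section
1.4]{Gr}) shows that, with probability at least $1/2$, an infinite
self-avoiding path of non-leaky vertices starts at $(0,1)$. Together with
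$d_0$, its edges form an element of $G$. Adding this element preserves the
Haar measure, flips $x_{d_0}$ and changes no shown spin. Hence every guess
of $x_{d_0}$ from $Y$ is wrong with probability at least $1/4$.

Choose the $N_t$ so large that, with probability at least $19/20$, the
majority of the observations on $B_{d_t}$ equals $x_{d_t}$ for all
$t\neq0$. Sum the parity constraints over $U=[-n,n]\times[1,n]$. This
shows that $\sum_{|2t|\leq n}x_{d_t}$ equals the sum of $x$ over the edges
between $U$ and the other vertices. For a finite $\Lambda$ and large $n$,
the sets of these edges lie outside $\Lambda$. So $x_{d_0}$ can be guessed
from $Y$ and $X_{\Z^2\setminus\Lambda}$ with an error probability of at
most $1/20$.

Now take $\nu$ from Lemma \ref{ising} with $\epsilon=1/20$, and fix a site
in $B_{d_0}$. Under $\nu$, the least probability of error in guessing its
spin is at least $1/5$ given $Y$. It is at most $1/10$ given $Y$ and
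$X_{\Z^2\setminus\Lambda}$, for every finite $\Lambda$. Conditional mixing
would make the second quantity converge to the first.\hfill$\Box$

We close with two remarks on what the examples do and do not show.

\begin{Remark}
The law of a directly observed field determines the law of the field, and
no change of a spin leaves the law of its observation unchanged. So the
instability here does not come from a symmetry of the observation
mechanism, as it does in \cite{Bl} and \cite{RvH}. It comes from
symmetries of the signal, which are so numerous that one of them can be
chosen to avoid the places where the noise lets information through.
\end{Remark}

\begin{Remark}
Neither example is translation invariant, so there is no conflict with the
positive results of \cite{RvH}. The rules in Theorem \ref{main} are partly
deterministic, and the couplings in Theorem \ref{field} are unbounded. We
do not know whether the system of Theorem \ref{main} can be chosen with
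one bit per site and range one. A proof of filter stability for that class
would have to use a property which is lost when the range is increased.
\end{Remark}

\begin{thebibliography}{99}
\bibitem{Ba} F. Barahona, On the computational complexity of Ising spin
glass models, {\it J. Phys. A} 15 (1982), 3241--3253.
\bibitem{Bl} D. Blackwell, The entropy of functions of finite-state Markov
chains, {\it Trans. First Prague Conf. Information Theory} (1957), 13--20.
\bibitem{DDF} A. Duc, S. Dziembowski and S. Faust, Unifying leakage
models: from probing attacks to noisy leakage, {\it EUROCRYPT} 2014.
\bibitem{EM} A. El Alaoui and A. Montanari, On the computational
tractability of statistical estimation on amenable graphs,
arXiv:1904.03313.
\bibitem{Ga} P. G\'acs, Reliable cellular automata with self-organization,
{\it J. Stat. Phys.} 103 (2001), 45--267.
\bibitem{GB} C. Gidney and T. Bergamaschi, A constant rate quantum
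computer on a line, preprint (2025).
\bibitem{Gr} G. Grimmett, {\it Percolation}, 2nd ed., Springer, 1999.
\bibitem{ISW} Y. Ishai, A. Sahai and D. Wagner, Private circuits: securing
hardware against probing attacks, {\it CRYPTO} 2003.
\bibitem{Le} F. Ledrappier, Principe variationnel et syst\`emes dynamiques
symboliques, {\it Z. Wahrsch. verw. Gebiete} 30 (1974), 185--202.
\bibitem{OW} L. H. Ozarow and A. D. Wyner, Wire-tap channel II, {\it AT\&T
Bell Lab. Tech. J.} 63 (1984), 2135--2157.
\bibitem{RvH} P. Rebeschini and R. van Handel, Phase transitions in
nonlinear filtering, {\it Electron. J. Probab.} 20 (2015),
arXiv:1401.6450.
\bibitem{TvH} X. T. Tong and R. van Handel, Conditional ergodicity in
infinite dimension, {\it Ann. Probab.} 42 (2014), 2243--2313.
\bibitem{vH1} R. van Handel, Discrete time nonlinear filters with
informative observations are stable, {\it Electron. Commun. Probab.} 13
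(2008), 562--575.
\bibitem{vH2} R. van Handel, The stability of conditional Markov processes
and Markov chains in random environments, {\it Ann. Probab.} 37 (2009),
1876--1925.
\bibitem{vH3} R. van Handel, On the exchange of intersection and supremum
of $\sigma$-fields in filtering theory, {\it Israel J. Math.} 192 (2012),
763--784.
\bibitem{Wer} I. Werner, The generalized Markov measure as an equilibrium
state, {\it Nonlinearity} 18 (2005), 2261--2274.
\end{thebibliography}

\end{document}
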